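\documentclass[12pt]{article}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\rvmap}{\ensuremath{\mathcal{A}_{\textrm{rv-map}}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Almost Optimal Rendezvous of Location-Aware Agents\\ in Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the {\em rendezvous} problem, two mobile agents placed at distinct nodes of a graph must get to a common node in the same round. We study its deterministic synchronous version for {\em location-aware} agents: they start together, each of them has a map of the graph with its own position marked, and neither knows where the other one is. For $n$-node graphs and initial distance $D$, Collins, Czyzowicz, G\k{a}sieniec, Kosowski and Martin (DISC 2011) gave an algorithm working in time $O(D\log^2 n)$ and a lower bound $\Omega(D\log n/\log\log n)$. We show that neither bound is tight, and that the right exponent of the logarithm is $3/2$. Let $K=\log(n/D)$. We design an algorithm that works in every graph in time $DK^{3/2}\,2^{O((\log\log K)^2)}$, without knowledge of $D$. We also construct graphs in which time $\Omega(DK^{3/2}/(\log K)^{5/2})$ is necessary, even if the agents know $D$ and may run two different algorithms. Thus the optimal time is $DK^{3/2\pm o(1)}$. Both proofs translate between rendezvous and node colouring, as Miller and Pelc did for labeled lines. For the upper bound, the colour of the starting node tells an agent which of several meeting places to try. For the lower bound, the walks of fast agents define colourings that are ruled out by a theorem of Borsuk--Ulam type.
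\end{abstract}

\newpage

%--------------------------------------------------
\section{Introduction}
%--------------------------------------------------

\subsection{Background}

The task of {\em rendezvous} is to bring together two mobile agents that start at different nodes of a network and cannot communicate until they meet. Its difficulty usually has two sources: the agents do not know the network, and they do not know each other's position. In many applications only the second source is present. For example, vehicles in a road network carry maps and positioning devices. Such agents can always meet by going to the node with the smallest label, but this node may be very far away. One would like agents that start close to each other to meet quickly, however large the network is. The obstacle is that an agent has to select its route without knowing which of the many nearby nodes is occupied by its partner.

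\subsection{Model and problem description}

We use the model of Collins et al.\ \cite{CCGKM}. The network is a simple connected undirected graph with $n$ nodes that have distinct labels. Each agent is given a complete map of the graph and the label of its own starting node. The agents start in the same round. In one round, an agent traverses one edge or remains where it is. The agents leave no marks and notice each other only when they occupy the same node in the same round. We denote by $D\geq 1$ the distance between the starting nodes, which the agents do not know. The {\em time} of rendezvous is the number of rounds before the first meeting. As usual, local computation is not charged.

An agent learns nothing new before the meeting. Hence, in a given graph, a deterministic algorithm simply assigns a walk (possibly with idle rounds) to every starting node.

Logarithms are to the base 2 unless indicated otherwise. We write $[j]=\{1,\ldots,j\}$, and $B(z,r)$ is the set of points at distance at most $r$ from $z$.

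\subsection{Our results}

Collins et al.\ \cite{CCGKM} showed that location-aware agents can meet in time $O(D)$ in lines, trees and grids of fixed dimension. For arbitrary graphs, they obtained the upper bound $O(D\log^2 n)$ and the lower bound $\Omega(D\log n/\log\log n)$. To our knowledge, neither has been improved since. We improve both, and we determine the exponent of the logarithm. Let $K=\max\{16,\log(n/D)\}$.

Our first result (Theorem~\ref{thm:upper}) is an algorithm that works in every graph in time
\[
D\cdot K^{3/2}\cdot 2^{O((\log\log K)^2)}.
\]
Our second result (Theorem~\ref{thm:lower}) is that, whenever $n/D$ exceeds an absolute constant, there is a graph with at most $n$ nodes in which rendezvous from distance $D$ requires time
\[
\Omega\!\left(D\cdot K^{3/2}/(\log K)^{5/2}\right).
\]
This holds even if the agents know $D$ and execute different algorithms. In particular, for $D\leq n^{0.99}$, the optimal time is $D(\log n)^{3/2\pm o(1)}$. The two bounds are within a factor $(\log\log n)^{O(\log\log\log n)}$ of each other, and we do not determine this lower-order factor.

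Our method resembles that of Miller and Pelc \cite{MP} on labeled lines. They reduce rendezvous to colouring, by letting the colour of the starting node dictate the schedule of an agent. They also reduce colouring to rendezvous, by using the behaviour of an agent as the colour of its starting node. In their setting the difficulty is to compute a colouring from a partial view of the line. Our agents see the whole graph, and the difficulty is the length of the trips that a colouring prescribes. Our lower bound follows the outline of their second reduction, but we need new colouring results on both sides.

Here is why the exponent $3/2$ appears. Suppose that $D=1$ and let $k=\log n$. Standard decompositions give $O(k)$ partitions of the graph into clusters of radius $O(k)$, such that every edge lies inside some cluster. Visiting one cluster centre per partition takes time $O(k^2)$. Our agents make only about $\sqrt k$ such long trips. For each trip, an agent has a shortlist of about $\sqrt k$ destinations, and nearby agents typically have many destinations in common. The choice from the shortlist depends on the colour of the starting node in an auxiliary colouring. Two different colours lead to the same choice in about one trip out of $\sqrt k$. This is enough to ensure that, in every neighbourhood, the pairs of nodes that have not met are confined to a few colours. Such pairs can be handled by shorter trips, and we iterate. The lower bound shows that this trade-off is essentially forced. In our graph, it takes almost $k$ rounds to move between two really different meeting places. If only $j\ll\sqrt k$ such moves are made, then there is a region in which the agents are spread, at all times, over more than $j$ such places, and some pair of them never meets.

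\subsection{Related work}

Randomized rendezvous is the subject of the book \cite{AG}, and deterministic rendezvous is surveyed in \cite{Pe}. Most deterministic results concern agents with distinct labels in an unknown anonymous graph \cite{DFKP,TSZ,Pat}. There, the time is polynomial in the size of the graph. Lower bounds obtained by encoding the behaviour of agents go back at least to \cite{DFKP}. Other authors considered agents that can measure the distance to each other \cite{DDKU}, or randomized agents starting at adjacent nodes \cite{EKI}. Asynchronous location-aware agents in grids were studied in \cite{BCGIL}.

Miller and Pelc \cite{MP} removed the assumption of simultaneous start from the result of \cite{CCGKM} for the line. For lines with unknown labels and known $D$, they proved that the optimal time is $\Theta(D\log^*\ell)$, where $\ell$ is the larger starting label. Bourreau, Narayanan and Nolin \cite{BNN} achieved this time for unknown $D$. These two papers do not treat location-aware agents in arbitrary graphs.

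Several ingredients of our proofs are classical. Partitions into clusters of small radius are due to Awerbuch and Peleg \cite{AP} and to Linial and Saks \cite{LS}. Our Lemma~\ref{lem:sparse} is a form of their sparse partitions. The exponential weights in Lemma~\ref{lem:weights} are akin to the exponential shifts of Miller, Peng and Xu \cite{MPX}, and that lemma is close in spirit to the conversion of sparse covers into padded decompositions by Conroy and Filtser \cite{CF}. Choosing the least element of a set under a random order is min-wise hashing \cite{BCFM}. In Lemma~\ref{lem:step} we use the high-degree rule of Buss for vertex covers \cite{BG}. Topological lower bounds for colouring originate with Lov\'asz \cite{Lo}, see \cite{Ma}. Related methods have recently been applied to tree covers of metric spaces \cite{CHTX}.

\subsection{Roadmap}

Section~\ref{sec:tools} states our two colouring results and the known facts that we rely on. Section~\ref{sec:rv} derives from them the rendezvous algorithm and the lower bound. The two colouring results are proved in Sections~\ref{sec:cluster} and~\ref{sec:set}. Section~\ref{sec:conclusion} lists the questions that remain open.

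%--------------------------------------------------
\section{Tools}\label{sec:tools}
%--------------------------------------------------

Our first colouring result concerns finite metric spaces $(X,d)$. A {\em cluster colouring} of $X$ is a map $g:X\to X$. The colour $g(x)$ should be thought of as the place where an agent starting at $x$ goes. The {\em radius} of $g$ is $\max\{1,\max_x d(x,g(x))\}$, and the {\em cost} of a list of cluster colourings is the sum of their radii. A pair $\{x,y\}$ of distinct points is {\em close} if $d(x,y)\leq 1$. A list {\em joins} this pair if $g(x)=g(y)$ for some $g$ in the list. The following is proved in Section~\ref{sec:cluster}.

\begin{proposition}\label{prop:cluster}
There is a constant $\kappa>0$ with the following property. For every integer $k\geq 16$ and every metric space with at most $2^k$ points, all close pairs can be joined by a list of cluster colourings of cost at most
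\[
C(k)=k^{3/2}\cdot 2^{\kappa(\log\log k)^2}.
\]
\end{proposition}

An arbitrary algorithm need not consist of trips to cluster centres, so the lower bound requires a more general kind of colouring. An {\em $(L,T)$-set colouring} of a graph assigns to each node $x$ a non-empty set $A(x)\subseteq B(x,T)$ that has at most $L$ nodes and induces a connected subgraph. The following is proved in Section~\ref{sec:set}.

\begin{proposition}\label{prop:set}
Let $j,L\geq 2$ be integers and let $T=jL$. There is a connected graph $G_{j,L}$ with $2^{O(j^2\log T+L\log^2T)}$ nodes that has the following property. For any $(L,T)$-set colourings $A_1,\ldots,A_j$ and $A'_1,\ldots,A'_j$ of $G_{j,L}$, there are adjacent nodes $x,y$ such that $A_i(x)\cap A'_i(y)=\emptyset$ for all $i\in[j]$.
\end{proposition}

The proofs of these propositions use the published results listed below.

\begin{fact}[Chernoff bounds, see \cite{MU}]\label{fact:chernoff}
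If $Y$ is a sum of independent random variables with values in $\{0,1\}$, then $\Pr[Y\leq \Ex Y/2]\leq e^{-\Ex Y/8}$, and $\Pr[Y\geq u]\leq 2^{-u}$ for every $u\geq 6\,\Ex Y$.
\end{fact}

\begin{fact}[Lubotzky, Phillips and Sarnak \cite{LPS}]\label{fact:lps}
Let $\ell$ and $q>\ell^8$ be primes congruent to $1$ modulo $4$, such that $\ell$ is a square modulo $q$. The group $\mathrm{PSL}_2(\mathbb{F}_q)$, of order $q(q^2-1)/2$, has a connected $(\ell+1)$-regular Cayley graph of girth at least $2\log_\ell q$, in which every eigenvalue other than $\ell+1$ has absolute value at most $2\sqrt\ell$.
\end{fact}

\begin{fact}[Linnik \cite{Lin}]\label{fact:linnik}
For every integer $N\geq 2$, the least prime congruent to $1$ modulo $N$ is at most $N^{O(1)}$.
\end{fact}

\begin{fact}[Expander mixing, see \cite{AC}]\label{fact:mixing}
Consider a connected $\Delta$-regular graph in which every eigenvalue other than $\Delta$ has absolute value at most $\lambda\Delta$. Let $\varphi,\psi$ be functions from its nodes to $[0,1]$, with averages $\bar\varphi,\bar\psi$. If $(u,u')$ is a uniformly random oriented edge, then $\Ex[\varphi(u)\psi(u')]\leq\bar\varphi\bar\psi+\lambda\sqrt{\bar\varphi\bar\psi}$.
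\end{fact}

For a group $\Gamma$ acting on two spaces, a map $f$ between them is {\em equivariant} if $f(\gamma z)=\gamma f(z)$ for all $\gamma\in\Gamma$ and all $z$. An action is {\em free} if no $\gamma\neq 1$ fixes a point.

\begin{fact}[Dold \cite{Do}, see also {\cite[Section 6.2]{Ma}}]\label{fact:dold}
Let a non-trivial finite group act continuously on a sphere of dimension $N$, and act simplicially and freely on a finite simplicial complex of dimension less than $N$. Then there is no continuous equivariant map from the sphere to the complex.
\end{fact}

%--------------------------------------------------
\section{Arbitrary graphs with known map}\label{sec:rv}
%--------------------------------------------------

\subsection{Upper bound}

In this section, we turn the lists from Proposition~\ref{prop:cluster} into a rendezvous algorithm called $\rvmap$.

\subsubsection{Algorithm description}

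The algorithm works in phases $i=0,1,2,\ldots$, where phase $i$ is meant to succeed if $D\leq 2^i$. Let $d$ be the distance in the graph. Both agents compute the same two objects from the map. The first is a maximal set $X_i$ of nodes at pairwise distances greater than $2^i$, chosen greedily in the order of labels. We regard $X_i$ as a metric space with distance $d/(3\cdot 2^i)$. The second is a list $\cL_i$ of minimum cost among the lists of cluster colourings of $X_i$ that join all close pairs. It is found by exhaustive search, with ties broken by a fixed rule.

Consider an agent with starting node $x$, and let $x_i$ be a node of $X_i$ nearest to $x$. By maximality, $d(x,x_i)\leq 2^i$. Phase $i$ has three stages. All moves follow shortest paths, and an agent that arrives early waits until the allotted time is over.

\textbf{Stage 1: Approach.} Go from $x$ to $x_i$. This stage lasts $2^i$ rounds.

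\textbf{Stage 2: Trips.} For each colouring $g$ of $\cL_i$ in turn, with $w$ denoting its radius, use $\lceil 3\cdot 2^i w\rceil$ rounds to go from $x_i$ to $g(x_i)$, and equally many rounds to come back.

\textbf{Stage 3: Return.} Go from $x_i$ to $x$. This stage lasts $2^i$ rounds.

\subsubsection{Algorithm analysis}

The durations above do not depend on $x$, so the two agents begin every stage and every trip in the same round.

\begin{lemma}\label{lem:phase}
If $D\leq 2^i$, then the agents meet by the end of phase $i$.
\end{lemma}
\begin{proof}
Let $x,y$ be the starting nodes. If $x_i=y_i$, the agents are together at the end of Stage~1. Otherwise $d(x_i,y_i)\leq 3\cdot 2^i$, so $\{x_i,y_i\}$ is a close pair of $X_i$. Hence $g(x_i)=g(y_i)$ for some $g$ in $\cL_i$. Both agents are at this node halfway through the trip corresponding to $g$.
\end{proof}

It remains to add up the lengths of the phases. The sets $X_i$ shrink as $i$ grows, which is why the bound depends on $n/D$ rather than on $n$.

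\begin{theorem}\label{thm:upper}
In every $n$-node graph, Algorithm $\rvmap$ achieves rendezvous from initial distance $D$ in time $DK^{3/2}\,2^{O((\log\log K)^2)}$, where $K=\max\{16,\log(n/D)\}$.
\end{theorem}
\begin{proof}
Since $C(k+1)/C(k)$ tends to $1$, there is an integer $k_0\geq 16$ such that $C(k+1)\leq\frac32C(k)$ for all $k\geq k_0$. Let $k_i=\max\{k_0,\lceil\log n\rceil+1-i\}$.

If $|X_i|\geq 2$, then the balls of radius $\lfloor 2^{i-1}\rfloor$ around the nodes of $X_i$ are disjoint, and each has more than $2^{i-1}$ nodes because the graph is connected. Thus $|X_i|\leq 2^{k_i}$, and $\cL_i$ has cost at most $C(k_i)$ by Proposition~\ref{prop:cluster}. A trip for a colouring of radius $w\geq1$ takes at most $8\cdot 2^iw$ rounds, so phase $i$ takes at most $10\cdot 2^iC(k_i)$ rounds.

As $k_i\in\{k_{i+1},k_{i+1}+1\}$, we have $2^iC(k_i)\leq\frac34\cdot 2^{i+1}C(k_{i+1})$. Let $I=\lceil\log D\rceil$. By Lemma~\ref{lem:phase}, the agents meet within $40\cdot 2^IC(k_I)\leq 80\,D\,C(k_I)$ rounds. Finally, $k_I\leq\max\{k_0,K+2\}$.
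\end{proof}

\subsection{Lower bound}

We now allow the first agent to use an algorithm $\mathcal A$ and the second agent to use an algorithm $\mathcal A'$. Both may depend on the graph and on $D$. As in \cite{MP}, we begin with adjacent starting nodes and then stretch the instance.

\subsubsection{The $D=1$ case}

The colour of a node will be the set of nodes that an agent starting there visits during a block of rounds.

\begin{lemma}\label{lem:D1}
For any algorithms $\mathcal A,\mathcal A'$, there are adjacent starting nodes in $G_{j,L}$ from which the agents do not meet within $T=jL$ rounds.
\end{lemma}
\begin{proof}
Divide the first $T$ rounds into $j$ blocks of $L$ rounds. Let $A_i(x)$ be the set of nodes occupied at the ends of the rounds of block $i$ by an agent executing $\mathcal A$ alone from $x$. Define $A'_i$ from $\mathcal A'$ in the same way. These are $(L,T)$-set colourings. If agents starting at $x$ and $y$ first meet in block $i$, then $A_i(x)\cap A'_i(y)\neq\emptyset$. The result follows from Proposition~\ref{prop:set}.
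\end{proof}

\subsubsection{The $D>1$ case}

Let $G_{j,L}^D$ be obtained from $G_{j,L}$ by replacing each edge with a path of length $D$. We call the nodes of $G_{j,L}$ {\em original}. The agents may now meet inside one of these paths, so we record the original nodes that an agent comes close to.

\begin{lemma}\label{lem:Dbig}
Let $D\geq 2$ and let $L$ be even. For any algorithms $\mathcal A,\mathcal A'$, there are starting nodes at distance $D$ in $G_{j,L}^D$ from which the agents do not meet within $TD/2$ rounds.
\end{lemma}
\begin{proof}
Regard the edges of $G^D_{j,L}$ as unit segments. The {\em star} of an original node consists of the points at distance at most $D/2$ from it. The stars cover the graph. Two of them intersect only at the midpoint of a path joining their centres, and distinct midpoints are at distance at least $D$.

Divide the first $TD/2$ rounds into $j$ blocks of $LD/2$ rounds. For an original node $x$, let $A_i(x)$ be the set of original nodes whose stars contain the agent executing $\mathcal A$ alone from $x$ at the end of some round of block $i$. Define $A'_i$ similarly.

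The positions at the ends of $D$ consecutive rounds lie on a curve of length at most $D-1$. This curve contains at most one midpoint, and so meets at most two stars. Hence $1\leq|A_i(x)|\leq L$. Two consecutive positions lie on a common replacement path, and can belong only to the stars of its two ends. Hence $A_i(x)$ induces a connected subgraph of $G_{j,L}$. Its nodes are within distance $(T+1)/2\leq T$ of $x$ in $G_{j,L}$. So $A_i$, and likewise $A'_i$, is an $(L,T)$-set colouring of $G_{j,L}$.

Take the adjacent nodes $x,y$ given by Proposition~\ref{prop:set}. They are at distance $D$ in $G^D_{j,L}$. If the agents starting there first met in block $i$, then the centre of a star containing the meeting point would belong to $A_i(x)\cap A'_i(y)$, which is empty.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n$ and $D$ be positive integers such that $K=\log(n/D)$ exceeds an absolute constant. There is a connected graph with at most $n$ nodes in which, for any algorithms of the two agents, rendezvous from some pair of nodes at distance $D$ takes time $\Omega(DK^{3/2}/(\log K)^{5/2})$.
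\end{theorem}
\begin{proof}
For a small constant $c>0$, let $j=\lfloor c\sqrt{K/\log K}\rfloor$ and $L=2\lfloor cK/\log^2K\rfloor$. Then $T=jL=\Theta(K^{3/2}/(\log K)^{5/2})$ and $\log T\leq 2\log K$. By Proposition~\ref{prop:set}, the number $N$ of nodes of $G_{j,L}$ satisfies $\log N=O((c^2+c)K)$, which is at most $K/2$ if $c$ is small enough. Hence $G_{j,L}$ (if $D=1$) or $G^D_{j,L}$ (if $D\geq 2$) has at most $DN^2\leq n$ nodes. Now apply Lemma~\ref{lem:D1} or Lemma~\ref{lem:Dbig}.
\end{proof}

%--------------------------------------------------
\section{The cluster colourings}\label{sec:cluster}
%--------------------------------------------------

This section proves Proposition~\ref{prop:cluster}. Fix an integer $k\geq 16$ and a metric space $(X,d)$ with at most $2^k$ points.

\subsection{Construction overview}

The list is built in steps. Before each step, we have the set $E$ of close pairs that are not yet joined. We measure progress by how few meeting places suffice for $E$ in each neighbourhood, and by how near these places are.

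\begin{definition}
Let $w\geq 1$. A {\em $(w,\rho,M)$-housing} of a set $E$ of close pairs is a map $h:E\to X$, where $h(e)$ is called the {\em home} of $e$, such that:
\begin{enumerate}[label=(H\arabic*)]
\item $d(x,h(e))\leq w$ for every $e\in E$ and $x\in e$;
\item for every $z\in X$, the pairs of $E$ that have a point in $B(z,\rho)$ have at most $M$ distinct homes.
\end{enumerate}
\end{definition}

Mapping each pair to one of its own points gives a $(1,\rho,2^k)$-housing for every $\rho$. We call it the {\em trivial} housing.

We will see that a housing yields useful colourings of radius $w+\rho$, provided that $\rho$ is at least logarithmic in $M$. For the trivial housing, this radius is of order at least $k$. A step with parameter $s$ uses $O(\sqrt{ks})$ such colourings, and leaves a set of pairs that has a housing with $M=k^3$ and with $w$ roughly $k/s$. The colourings of the next step are therefore cheaper by a factor of about $s$, so that step can afford the parameter $s^2$. After $O(\log\log k)$ steps we reach $s=k$, and no pair is left.

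Given $E$, we denote by $U$ the set of points that belong to pairs of $E$. For $z\in U$, we write $U_r(z)=U\cap B(z,r)$.

\subsection{Analysis: from homes to shortlists}

We first give each point a probability distribution on nearby homes that changes slowly from point to point.

\begin{lemma}\label{lem:weights}
Let $b\geq 2$ and $r>0$. Suppose that $E$ has a $(w,\rho,M)$-housing with $\rho\geq r(2+\log_bM)$. Then there are probability distributions $P_y$ on $X$, for $y\in U$, such that $P_y$ is supported on $B(y,w+\rho)$ and, for every $z\in U$,
\[
\sum_{c\in X}\min_{y\in U_r(z)}P_y(c)\geq\frac1{2b^2}
\qquad\text{and}\qquad
\sum_{c\in X}\max_{y\in U_r(z)}P_y(c)\leq 2b^2 .
\]
\end{lemma}
\begin{proof}
For a home $c$, let $\delta(y,c)$ be the distance from $y$ to the union of the pairs with home $c$. Then $|\delta(y,c)-\delta(z,c)|\leq d(y,z)$. Let $R=r(1+\log_bM)$. Put $\phi_y(c)=b^{-\delta(y,c)/r}$ if $c$ is a home with $\delta(y,c)\leq R$, and $\phi_y(c)=0$ otherwise. Every $y\in U$ has a home $c$ with $\delta(y,c)=0$, so $Z_y=\sum_c\phi_y(c)\geq 1$. Let $P_y=\phi_y/Z_y$. By (H1), $P_y$ is supported on $B(y,w+R)\subseteq B(y,w+\rho)$.

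Fix $z\in U$. Call a home $c$ {\em inner} if $\delta(z,c)\leq R-r$, and {\em outer} if $\delta(z,c)\leq R+r$. Let $Z^-$ and $Z^+$ be the sums of $b^{-\delta(z,c)/r}$ over the inner homes and over the outer homes, respectively. We have $Z^-\geq 1$. Since $R+r\leq\rho$, condition (H2) shows that there are at most $M$ outer homes. Hence $Z^+-Z^-\leq Mb^{-(R-r)/r}=1$, and so $Z^+\leq 2Z^-$.

Let $y\in U_r(z)$. Then $\phi_y(c)\geq b^{-1}b^{-\delta(z,c)/r}$ for inner $c$, $\phi_y(c)\leq b\cdot b^{-\delta(z,c)/r}$ for outer $c$, and $\phi_y(c)=0$ if $c$ is not outer. In particular, $Z^-/b\leq Z_y\leq bZ^+$. Therefore the first sum in the statement is at least $(Z^-/b)/(bZ^+)\geq 1/(2b^2)$, and the second is at most $bZ^+/(Z^-/b)\leq 2b^2$.
\end{proof}

Next we replace the distributions by small sets, using the same random numbers at all points. For an integer $a\geq 1$, an {\em $a$-sample} is obtained as follows. For each $(c,v)\in X\times[a]$, choose $\xi(c,v)\in[0,1]$ independently and uniformly. The {\em shortlist} of $y\in U$ is
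\[
S(y)=\{(c,v)\in X\times[a]:\xi(c,v)<P_y(c)\}.
\]
For $z\in U$, let $S^-(z)$ be the intersection and $S^+(z)$ the union of the sets $S(y)$ over $y\in U_r(z)$. Each of $|S^-(z)|$ and $|S^+(z)|$ is a sum of independent indicator variables, and Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:means}
\Ex|S^-(z)|\geq a/(2b^2),\qquad \Ex|S^+(z)|\leq 2b^2a .
\end{equation}

We use samples in two ways. The first use, with a large base $b$, produces the auxiliary colouring that will break symmetry between the two points of a pair.

\begin{lemma}\label{lem:sparse}
Let $r\geq 1$ and $\log k\leq s\leq k$. For any set $E$ of close pairs, there is a cluster colouring $\chi$ of radius at most $4rk/s$ that takes at most $2^{4s}$ values on each set $U_r(z)$, $z\in U$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:weights} to the trivial housing, with $b=2^s$ and $\rho=r(2+k/s)$, and take a $k$-sample. For $z\in U$, the shortlist $S(z)$ is empty with probability $\prod_c(1-P_z(c))^k\leq e^{-k}$. By (\ref{eq:means}) and Fact~\ref{fact:chernoff}, $|S^+(z)|\geq 12b^2k$ holds with probability at most $2^{-12b^2k}$. Since $2^k(e^{-k}+2^{-12b^2k})<1$, there is a sample in which neither event occurs for any $z$.

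For $y\in U$, let $\chi(y)$ be the first coordinate of any element of $S(y)$. For $y\notin U$, let $\chi(y)=y$. The radius is at most $1+\rho\leq 4rk/s$. The number of values on $U_r(z)$ is at most $|S^+(z)|\leq 12\cdot 2^{2s}k\leq 2^{4s}$, because $12\leq k\leq 2^s$.
\end{proof}

The second use, with $b=2$, produces the shortlists for the trips. A single sample with short lists may be useless near some point, but we can make half of the samples useful near each point.

\begin{lemma}\label{lem:shortlists}
Let $r\geq 1$ and $1\leq s\leq k$, and put $a=\lceil 256\sqrt{k/s}\,\rceil$ and $j=\lceil 2^{20}as\rceil=O(\sqrt{ks})$. Suppose that $E$ has a $(w,\rho,M)$-housing with $\rho\geq r(2+\log M)$, and apply Lemma~\ref{lem:weights} with $b=2$. There are $a$-samples $S_1,\ldots,S_j$ such that, for every $z\in U$, at least $j/2$ indices $i$ satisfy
\begin{equation}\label{eq:good}
|S_i^-(z)|\geq a/16\qquad\text{and}\qquad|S_i^+(z)|\leq 48a .
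\end{equation}
\end{lemma}
\begin{proof}
Take independent samples and fix $z$. By (\ref{eq:means}) and Fact~\ref{fact:chernoff}, an index violates (\ref{eq:good}) with probability at most $e^{-a/64}+2^{-48a}\leq 2e^{-a/64}$. So the probability that at least $j/2$ indices violate it is at most
\[
2^j\left(2e^{-a/64}\right)^{j/2}\leq 2^{3j/2-aj/128}\leq 2^{-aj/512}<2^{-k}.
\]
Here we used $a\geq 256$ and $aj\geq 2^{20}a^2s>512k$. A union bound over $z$ completes the proof.
\end{proof}

\subsection{Analysis: choosing by colour}

Fix shortlists as in Lemma~\ref{lem:shortlists}, and fix any map $\chi:U\to X$. We give each colour of $\chi$ its own schedule of preferences. For every colour $c$ and every $i\in[j]$, choose independently a uniformly random linear order $\prec_{i,c}$ on $X\times[a]$. Define $g_i(y)$ as the first coordinate of the least element of $S_i(y)$ under $\prec_{i,\chi(y)}$. If $y\notin U$ or $S_i(y)=\emptyset$, let $g_i(y)=y$. Each $g_i$ is a cluster colouring of radius at most $w+\rho$.

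We say that two distinct colours $c,c'$ {\em agree at} $z\in U$ if, for some $i$, one element of $S_i^-(z)$ is the least element of $S_i^+(z)$ under both $\prec_{i,c}$ and $\prec_{i,c'}$. This single event takes care of all pairs with these two colours near $z$.

\begin{lemma}\label{lem:agree}
Let $z\in U$.
\begin{enumerate}[label=(\roman*)]
\item If $c,c'$ agree at $z$, then there is an $i$ such that $g_i(x)=g_i(y)$ for all $x,y\in U_r(z)$ with $\chi(x)=c$ and $\chi(y)=c'$.
\item Two distinct colours fail to agree at $z$ with probability at most $2^{-11s}$. These events are mutually independent for pairwise disjoint pairs of colours.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in U_r(z)$ we have $S_i^-(z)\subseteq S_i(x)\subseteq S_i^+(z)$. So if the least element of $S_i^+(z)$ under some order lies in $S_i^-(z)$, it is also the least element of $S_i(x)$. This proves (i).

An index $i$ satisfying (\ref{eq:good}) witnesses the agreement with probability
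\[
\frac{|S_i^-(z)|}{|S_i^+(z)|^2}\geq\frac{1}{36864\,a},
\]
independently of the other indices. Hence the probability of failure is at most $e^{-j/(73728a)}\leq e^{-14s}\leq 2^{-11s}$. The event depends only on the orders of the two colours involved, which gives the independence.
\end{proof}

The probability $2^{-11s}$ is too large for a union bound over all of $X$. However, it is small enough to exclude $k$ disjoint failures near one point. Thus the failures near each point are covered by a few colours, and we use such colours as the new homes.

\begin{lemma}\label{lem:step}
Let $r\geq 9$ and $\log k\leq s\leq k$. Suppose that $E$ has a $(w,\rho,M)$-housing with $\rho\geq r(2+\log M)$. There is a list of cost $O(\sqrt{ks}\,(w+\rho)+rk/s)$ such that the set $E'$ of pairs of $E$ not joined by it has a $(5rk/s,\ r/9,\ k^3)$-housing.
\end{lemma}
\begin{proof}
Take $\chi$ from Lemma~\ref{lem:sparse} and shortlists from Lemma~\ref{lem:shortlists}, and consider the list $\chi,g_1,\ldots,g_j$. Its cost is as stated.

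For $z\in U$, there are at most $2^{8sk}$ ways to choose $k$ disjoint pairs among the colours that $\chi$ takes on $U_r(z)$. By Lemma~\ref{lem:agree}(ii), the probability that there are $k$ such pairs, none of which agrees at $z$, is at most $2^{8sk-11sk}<2^{-k}$. Fix orders for which this happens at no $z\in U$.

For $z\in U$ and $\sigma\leq r$, let $J(z,\sigma)$ be the graph on the colours of $\chi$ that has an edge $\{\chi(x),\chi(y)\}$ for every pair $\{x,y\}\in E'$ contained in $B(z,\sigma)$. It has no loops, since $\chi$ is in the list. By Lemma~\ref{lem:agree}(i), the two ends of an edge of $J(z,r)$ do not agree at $z$. So $J(z,r)$ has no matching with $k$ edges. The ends of the edges of a maximal matching form a vertex cover $V_z$ of $J(z,r)$ with $|V_z|<2k$.

Let $\sigma=r/9\geq 1$. Name the two points of each $e\in E'$ arbitrarily as $x_e$ and $y_e$, and define
\[
h(e)=\begin{cases}
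\chi(x_e)&\text{if $\chi(x_e)$ has degree greater than $2k$ in $J(x_e,6\sigma)$,}\\
\chi(y_e)&\text{otherwise.}
\end{cases}
\]
Both points of $e$ are within distance $1+4rk/s\leq 5rk/s$ of $h(e)$, which gives (H1).

To check (H2), consider a ball of radius $\sigma$ that contains a point $z$ of some pair of $E'$. Every pair $e\in E'$ with a point in this ball is contained in $B(z,2\sigma+1)\subseteq B(z,3\sigma)$. For such a pair,
\[
J(z,3\sigma)\subseteq J(x_e,6\sigma)\subseteq J(z,r).
\]
In the first case of the definition of $h$, the colour $\chi(x_e)$ has more than $|V_z|$ neighbours in $J(z,r)$, so it belongs to the vertex cover $V_z$. In the second case, either $\chi(y_e)\in V_z$, or $\chi(y_e)$ is adjacent in $J(z,3\sigma)$ to the colour $\chi(x_e)\in V_z$, whose degree in $J(z,3\sigma)$ is at most $2k$. Altogether, there are at most $2k+4k^2\leq k^3$ possible values of $h(e)$.
\end{proof}

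When $s=k$, a direct union bound works and no pair remains.

\begin{lemma}\label{lem:last}
If $E$ has a $(w,\rho,M)$-housing with $\rho\geq 2+\log M$, then all pairs of $E$ are joined by a list of cost $O(k(w+\rho))$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:shortlists} with $r=1$ and $s=k$, and let $\chi(y)=y$. Then $j=O(k)$. If $\{x,y\}\in E$, then $x,y\in U_1(x)$. By Lemma~\ref{lem:agree}, the list $g_1,\ldots,g_j$ fails to join this pair with probability at most $2^{-11k}$. There are at most $2^{2k}$ pairs.
\end{proof}

\subsection{Analysis: total cost}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
Let $s_1=\log k\geq 4$ and $s_{u+1}=\min\{k,s_u^2\}$. Let $t$ be the first index with $s_t=k$. Since $s_u\geq\min\{k,2^{2^u}\}$, we have $2\leq t\leq\lceil\log\log k\rceil$. Put $r_u=(45\log k)^{t-u}$ for $u\in[t]$.

Start with the set of all close pairs and its trivial housing, with $\rho=r_1(2+k)$. In step $u=1,\ldots,t-1$, apply Lemma~\ref{lem:step} with $r=r_u\geq 9$ and $s=s_u$. The pairs that remain have a $(5r_uk/s_u,\ r_u/9,\ k^3)$-housing. As
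\[
r_u/9=5r_{u+1}\log k\geq r_{u+1}(2+\log k^3),
\]
this housing satisfies the hypothesis of the next step. In step $t$, where $r_t=1$, apply Lemma~\ref{lem:last}. The concatenation of the $t$ lists joins all close pairs.

Step 1 costs $O(r_1k^{3/2}\sqrt{\log k})$. In step $u\geq 2$, we have $w+\rho\leq 6r_1k/s_{u-1}$ and $\sqrt{ks_u}\leq s_{u-1}\sqrt k$. So each of these steps, including the last one, costs $O(r_1k^{3/2})$. Since $r_1=2^{O((\log\log k)^2)}$, the total cost is at most $C(k)$ for a suitable constant $\kappa$.
\end{proof}

%--------------------------------------------------
\section{The lower bound for set colourings}\label{sec:set}
%--------------------------------------------------

This section proves Proposition~\ref{prop:set}. Fix $j,L\geq 2$ and $T=jL$.

\subsection{Graph description}

The graph places a copy of an expander $Q$ of large girth at every point of a discretized sphere, and then identifies nodes under a cyclic symmetry. Expansion will show that most adjacent nodes can have intersecting colours only if the colours concentrate in small balls of $Q$. Symmetry will show that they cannot concentrate over every point of the sphere.

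Let $m=8j$, let $g=40L\lceil\log m\rceil$, and let $p$ be a prime with $40mL<p\leq 80mL$. Let $\Gamma$ be the group of complex $p$-th roots of unity.

\textbf{The expander.} Let $\ell$ be the least prime congruent to $1$ modulo $1600T^4$, and let $q$ be the least prime congruent to $1$ modulo $4p\ell^g$. By quadratic reciprocity, $\ell$ is a square modulo $q$. Let $Q$ be the graph from Fact~\ref{fact:lps}. Its girth exceeds $g$, and Fact~\ref{fact:mixing} applies to it with $\lambda=1/(20T^2)\geq 2/\sqrt\ell$. By Fact~\ref{fact:linnik}, $\log|V(Q)|=O(g\log T)=O(L\log^2T)$.

The odd prime $p$ divides $q-1$, so $\mathrm{PSL}_2(\mathbb F_q)$ has a subgroup of order $p$. Identifying it with $\Gamma$, we obtain an action of $\Gamma$ on the Cayley graph $Q$ by automorphisms that is free on nodes. In particular, every non-empty $\Gamma$-invariant set of nodes of $Q$ has at least $p$ elements.

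\textbf{The sphere.} Let $\Sph$ be the unit sphere of $\mathbb C^{2mj}$. It has dimension $4mj-1$, and $\Gamma$ acts freely on it by multiplication. Let $\eta=1/(5pT)$. By the usual volume argument, there are at most $(3/\eta)^{4mj}$ points of $\Sph$ whose $\eta$-balls cover $\Sph$. Let $W$ be the union of their orbits. Then $\log|W|=O(j^2\log T)$.

\textbf{The graph.} Let $H$ be the graph on $W\times V(Q)$ in which $(b,u)$ and $(b',u')$ are adjacent if $\|b-b'\|\leq 4\eta$ and $u,u'$ are adjacent in $Q$. It is connected, because $Q$ and $\Sph$ are connected. The group acts on $H$ by $\gamma(b,u)=(\gamma b,\gamma u)$. For $\gamma\neq 1$ we have $\|b-\gamma b\|\geq 2\sin(\pi/p)\geq 4/p$, and so
\begin{equation}\label{eq:far}
\text{distinct nodes of $H$ in the same orbit are at distance at least }\frac{4/p}{4\eta}=5T.
\end{equation}
The nodes of $G_{j,L}$ are the orbits $[x]$ of the nodes $x$ of $H$. Two orbits are adjacent if they contain adjacent nodes. This graph is connected, has no loops by (\ref{eq:far}), and has the size stated in Proposition~\ref{prop:set}.

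\subsection{Analysis: lifting the colourings}

We first transfer set colourings from $G_{j,L}$ to $H$, keeping only the coordinate in $Q$.

\begin{lemma}\label{lem:lift}
To every $(L,T)$-set colouring $A$ of $G_{j,L}$ one can associate a map $\hat A$ from the nodes of $H$ to non-empty sets of nodes of $Q$, so that:
\begin{enumerate}[label=(\roman*)]
\item $\hat A(x)$ has at most $L$ nodes and has diameter at most $L$ in $Q$;
\item $\hat A(\gamma x)=\gamma\hat A(x)$ for all $\gamma\in\Gamma$;
\item for any two such colourings $A,A'$ and any adjacent $x,y$ in $H$, if $\hat A(x)\cap\hat A'(y)=\emptyset$ then $A([x])\cap A'([y])=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every path of $G_{j,L}$ starting at $[x]$ is the image of a path of $H$ starting at $x$. Hence each orbit in $A([x])$ has a representative within distance $T$ of $x$. By (\ref{eq:far}), it has no other representative within distance $T+1$ of $x$. Let $\hat A(x)$ be the set of $Q$-coordinates of these representatives. Property (ii) follows from their uniqueness.

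If two orbits in $A([x])$ are adjacent, then the representative of the first has a neighbour in the second orbit. This neighbour is within distance $T+1$ of $x$, so it is the representative of the second orbit. Thus $\hat A(x)$ induces a connected subgraph of $Q$, which gives (i). Finally, if an orbit lies in $A([x])\cap A'([y])$, then its representatives near $x$ and near $y$ are both within distance $T+1$ of $x$. So they coincide, which gives (iii).
\end{proof}

From now on, fix $(L,T)$-set colourings $A_1,\ldots,A_j$ and $A'_1,\ldots,A'_j$ of $G_{j,L}$.

For $z\in\Sph$ and $b\in W$, let $\omega_b(z)$ be proportional to $\max\{0,2\eta-\|z-b\|\}$, normalized so that $\sum_b\omega_b(z)=1$. Let $\mu_z$ be the probability distribution on the nodes of $H$ given by $\mu_z(b,u)=\omega_b(z)/|V(Q)|$. It depends continuously on $z$, and $\mu_{\gamma z}(\gamma x)=\mu_z(x)$.

\begin{definition}
For a node $c$ of $Q$, the ball $B(c,3L)$ of $Q$ is {\em popular for $(z,i)$} if
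\[
\mu_z\{x:\hat A_i(x)\subseteq B(c,3L)\}\geq\frac1{4j}.
\]
A point $z\in\Sph$ is {\em scattered} if there is no $i\in[j]$ for which some ball is popular for $(z,i)$.
\end{definition}

\subsection{Analysis: a scattered point gives the required edge}

If $x$ and $y$ were independent samples from $\mu_z$ for a scattered $z$, their colours would be unlikely to intersect. Expansion lets us replace independent samples by the two ends of a random edge.

\begin{lemma}\label{lem:edge}
If there is a scattered point, then $H$ has adjacent nodes $x,y$ such that $\hat A_i(x)\cap\hat A'_i(y)=\emptyset$ for all $i\in[j]$.
\end{lemma}
\begin{proof}
Let $z$ be scattered, and write $\mu=\mu_z$. Choose $b,b'\in W$ according to the weights $\omega_b(z)$, and choose a uniformly random oriented edge $(u,u')$ of $Q$, all three independently. The nodes $x=(b,u)$ and $y=(b',u')$ are adjacent in $H$, since $b$ and $b'$ are within $2\eta$ of $z$. For sets $S,S'$ of nodes of $H$, apply Fact~\ref{fact:mixing} to $\varphi(u)=\sum_{b:(b,u)\in S}\omega_b(z)$ and to the analogous function for $S'$. This gives
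\begin{equation}\label{eq:mix}
\Pr[x\in S,\ y\in S']\leq\mu(S)\mu(S')+\lambda\sqrt{\mu(S)\mu(S')}.
\end{equation}

Fix $i$. For a node $c$ of $Q$, let $S_c=\{v:c\in\hat A_i(v)\}$ and $S'_c=\{v:c\in\hat A'_i(v)\}$. Both $\sum_c\mu(S_c)$ and $\sum_c\mu(S'_c)$ are at most $L$. Call $c$ {\em heavy} if $\mu(S_c)\geq 1/(4T)$, and {\em light} otherwise. There are at most $4LT$ heavy nodes.

By (\ref{eq:mix}) and the Cauchy--Schwarz inequality, the probability that $\hat A_i(x)\cap\hat A'_i(y)$ contains a light node is at most
\[
\sum_{c\text{ light}}\left(\mu(S_c)\mu(S'_c)+\lambda\sqrt{\mu(S_c)\mu(S'_c)}\right)\leq\frac L{4T}+\lambda L=\frac1{4j}+\lambda L .
\]

For a heavy node $c$, let $R_c$ be the set of all $v$ such that $c$ is the first heavy node of $\hat A_i(v)$, in some fixed order. Define $R'_c$ in the same way from $\hat A'_i$. The sets $R_c$ are pairwise disjoint, and so are the sets $R'_c$. If $\hat A_i(x)\cap\hat A'_i(y)$ contains a heavy node, then $x\in R_c$ and $y\in R'_{c'}$ for some heavy $c,c'$ at distance at most $2L$. For a fixed $c'$, every $v\in R_c$ with $c\in B(c',2L)$ satisfies $\hat A_i(v)\subseteq B(c',3L)$. As $z$ is scattered, these sets $R_c$ have total measure less than $1/(4j)$. Summing (\ref{eq:mix}) over the pairs $c,c'$, we see that the probability of a common heavy node is at most
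\[
\frac1{4j}+\lambda\sum_{c\text{ heavy}}\sqrt{\mu(R_c)}\sum_{c'\text{ heavy}}\sqrt{\mu(R'_{c'})}\leq\frac1{4j}+4\lambda LT .
\]

Altogether, $\hat A_i(x)\cap\hat A'_i(y)\neq\emptyset$ has probability at most $1/(2j)+5\lambda LT=3/(4j)$. A union bound over $i\in[j]$ completes the proof.
\end{proof}

\subsection{Analysis: a scattered point exists}

The idea is to describe the popular balls at each point of the sphere by a point of a simplicial complex of low dimension, in a continuous and equivariant way. If every point had a popular ball, this would contradict Fact~\ref{fact:dold}.

The sphere $\Sph$ is a join of $2mj$ circles, each of which can be triangulated as a $p$-gon. By repeated barycentric subdivision and uniform continuity, $\Sph$ has a $\Gamma$-invariant triangulation such that
\begin{equation}\label{eq:fine}
|\mu_z(S)-\mu_{z'}(S)|\leq\frac1{8j}
\end{equation}
for all vertices $z,z'$ of a common simplex and all sets $S$. For a simplex $\tau$ and $i\in[j]$, let $F_i(\tau)$ be the subgraph of $Q$ induced by the union of all balls that are popular for $(z,i)$ for some vertex $z$ of $\tau$. If $\tau'$ is a face of $\tau$, then $F_i(\tau')\subseteq F_i(\tau)$. By Lemma~\ref{lem:lift}(ii), $F_i(\gamma\tau)=\gamma F_i(\tau)$.

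For a subgraph $F$ of $Q$, let $Z(F)$ be its cycle space over $\mathbb F_2$, viewed as a subspace of $\mathbb F_2^{E(Q)}$. The graphs $F_i(\tau)$ may be large, but the girth of $Q$ keeps their shape simple.

\begin{lemma}\label{lem:shape}
Each graph $F=F_i(\tau)$ has at most $m$ connected components, satisfies $\dim Z(F)<2m$, and has fewer than $p$ nodes that lie on its cycles.
\end{lemma}
\begin{proof}
We may assume that $F$ is non-empty. Fix a vertex $z_0$ of $\tau$. By (\ref{eq:fine}), for each ball $B$ used to define $F$, the event $\hat A_i(x)\subseteq B$ has $\mu_{z_0}$-measure at least $1/(8j)=1/m$. Disjoint balls give disjoint events, so at most $m$ of these balls can be pairwise disjoint. Every component of $F$ contains one of the balls, which proves the first statement.

Choose a maximal pairwise disjoint family among these balls, with centres $c_1,\ldots,c_{m'}$, where $m'\leq m$. Then $F$ is contained in the subgraph $F'$ induced by the union of the balls $B(c_a,9L)$, $a\in[m']$. It suffices to prove the other two statements for $F'$. A breadth-first search started from all the centres gives a spanning forest of $F'$ that consists of $m'$ trees of depth at most $9L$. Call the remaining edges of $F'$ {\em extra}.

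Suppose that there are at least $2m'$ extra edges. Contract each tree to a vertex, obtaining a multigraph with $m'$ vertices, and repeatedly delete vertices of degree at most 2. The number of edges stays at least twice the number of vertices, so we end with a non-empty multigraph of minimum degree at least 3. It has a cycle (possibly a loop or a double edge) of length at most $2\lceil\log m\rceil$, since otherwise a ball of radius $\lceil\log m\rceil$ in it would have more than $m$ vertices. This gives a cycle in $Q$ of length at most $2\lceil\log m\rceil(18L+1)<g$, a contradiction.

So there are fewer than $2m$ extra edges, and $\dim Z(F')<2m$. Every cycle of $F'$ consists of extra edges and of tree paths between their ends. Hence each of its nodes lies on the tree path from an end of an extra edge to a root. There are at most $4m(9L+1)\leq 40mL<p$ such nodes.
\end{proof}

We now define two simplicial complexes, one to handle forests and one to handle graphs with cycles. For a subgraph $F$ of $Q$, let $\cK(F)$ be the complex whose faces are the sets of nodes of $F$ that can be covered by at most $m$ edges or single nodes of $F$. Let $\cO$ be the complex whose vertices are the non-zero spaces among all the $Z(F_i(\tau))$, and whose faces are the chains under inclusion. Let $\cO(F)$ be its subcomplex induced by the spaces contained in $Z(F)$. The join of complexes is denoted by $*$, and joining with an empty complex changes nothing. Recall that the join of a contractible complex with any complex is contractible.

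\begin{lemma}\label{lem:contractible}
If $F=F_i(\tau)$ is non-empty, then $\cK(F)*\cO(F)$ is contractible.
\end{lemma}
\begin{proof}
If $F$ has a cycle, then $\cO(F)$ is a cone with apex $Z(F)$. Otherwise $F$ is a forest with at most $m$ components, and we show that $\cK(F)$ is contractible. Let $v$ be a leaf with neighbour $u$. Every face containing $v$ remains a face when $u$ is added, because we may use the edge $uv$ to cover $v$. Hence moving $v$ to $u$ defines a deformation retraction of $\cK(F)$ onto the subcomplex of faces that avoid $v$, which is $\cK(F-v)$. Repeating this, we reach a non-empty graph that consists of at most $m$ isolated nodes. Its complex is a simplex.
\end{proof}

Let $\cY$ be the join of $j$ copies of $\cK(Q)*\cO$. The group $\Gamma$ acts simplicially on each copy, and hence on $\cY$.

\begin{lemma}\label{lem:free}
The complex $\cY$ has dimension less than $4mj-1$, and $\Gamma$ acts freely on it.
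\end{lemma}
\begin{proof}
A face of $\cK(Q)$ has at most $2m$ vertices. By Lemma~\ref{lem:shape}, a face of $\cO$ has fewer than $2m$ vertices. So a face of $\cY$ has at most $j(4m-1)$ vertices, which gives the bound on the dimension.

Every $\gamma\neq 1$ generates $\Gamma$. If it fixed a point of $\cY$, then some non-empty face of $\cK(Q)$ or of $\cO$ would be $\Gamma$-invariant. The first is impossible because $2m<p$. The spaces in a face of $\cO$ have distinct dimensions, so in the second case some non-zero space $Z(F_i(\tau))$ would be invariant. The nodes on the cycles of $F_i(\tau)$ would then form a non-empty invariant set. This set would have at least $p$ elements, contrary to Lemma~\ref{lem:shape}.
\end{proof}

\begin{lemma}\label{lem:scattered}
There is a scattered point.
\end{lemma}
\begin{proof}
Suppose not. For each simplex $\tau$ of the triangulation of $\Sph$, consider the subcomplex
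\[
\cC(\tau)=\big(\cK(F_1(\tau))*\cO(F_1(\tau))\big)*\cdots*\big(\cK(F_j(\tau))*\cO(F_j(\tau))\big)
\]
of $\cY$. No vertex of $\tau$ is scattered, so some $F_i(\tau)$ is non-empty, and $\cC(\tau)$ is contractible by Lemma~\ref{lem:contractible}. Moreover, $\cC(\gamma\tau)=\gamma\cC(\tau)$, and $\cC(\tau')\subseteq\cC(\tau)$ for every face $\tau'$ of $\tau$.

We construct a continuous equivariant map $f:\Sph\to\cY$ with $f(\tau)\subseteq\cC(\tau)$ for all $\tau$, by induction on the dimension of the simplices. No simplex is mapped to itself by a $\gamma\neq1$, since its barycentre would be a fixed point. From each orbit of simplices of the current dimension, choose one simplex $\tau$. If it is a vertex, map it to any point of $\cC(\tau)$. Otherwise, its boundary is already mapped into the contractible complex $\cC(\tau)$, so the map extends to $\tau$ with values in $\cC(\tau)$. Define $f$ on the rest of the orbit by $f(\gamma z)=\gamma f(z)$.

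Since $\Sph$ has dimension $4mj-1$, the existence of $f$ contradicts Fact~\ref{fact:dold} and Lemma~\ref{lem:free}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:set}]
By Lemmas~\ref{lem:scattered} and~\ref{lem:edge}, there are adjacent nodes $x,y$ of $H$ with $\hat A_i(x)\cap\hat A'_i(y)=\emptyset$ for all $i\in[j]$. The nodes $[x]$ and $[y]$ are adjacent in $G_{j,L}$. By Lemma~\ref{lem:lift}(iii), $A_i([x])\cap A'_i([y])=\emptyset$ for all $i\in[j]$.
\end{proof}

%--------------------------------------------------
\section{Conclusion}\label{sec:conclusion}
%--------------------------------------------------

We showed that the optimal time of rendezvous of location-aware agents in arbitrary $n$-node graphs is $D(\log(n/D))^{3/2\pm o(1)}$. This improves both the upper bound $O(D\log^2n)$ and the lower bound $\Omega(D\log n/\log\log n)$ of \cite{CCGKM}. It also shows that algorithms of a very simple form, in which the agents only make round trips to cluster centres, are almost optimal in the worst case.

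The exact lower-order factor remains open. In our upper bound it comes mainly from the loss of a factor $O(\log k)$ in the parameter $\rho$ at each of the $O(\log\log k)$ steps, and we do not know whether this loss can be avoided. Another question is the optimal time when the agents start in different rounds without a common clock, with time counted from the start of the later agent. Our lower bound applies to that scenario, but our algorithm relies on simultaneous start.

\end{document}
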